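\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Positive definiteness of the generalized Raney sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all real $p>1$ and $r,u,v>0$ we decide whether the sequence
$\Gamma(mp+r)/\big(\Gamma(m+u)\Gamma(mp-m+v)\big)$, $m=0,1,2,\ldots$,
is positive definite, and we find the corresponding measure.
This family contains the Raney numbers and the binomial coefficients.
For fixed $p$ the answer depends on two linear combinations of $r,u,v$.
The admissible region is bounded by two half-lines, a segment and, if $p\ne2$,
an analytic arc along which the density has a double zero inside its support.
We also prove the conjecture of M{\l}otkowski, Sakuma and Ueda
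on unimodality of the Raney distributions.
\end{abstract}

\maketitle

\section*{Introduction}

Write $(x)_t:=\Gamma(x+t)/\Gamma(x)$. For $p>1$ and $r,u,v>0$ we will study
the \textit{generalized Raney numbers}
\begin{equation}\label{defA}
A_m(p;r,u,v):=\frac{(r)_{mp}}{(u)_m\,(v)_{m(p-1)}},\qquad m=0,1,2,\ldots.
\end{equation}
The classical examples are the Raney numbers and the binomial coefficients:
\[
A_m(p;r,1,r+1)=\binom{mp+r}{m}\frac{r}{mp+r},\qquad
A_m(p;r,1,r)=\binom{mp+r-1}{m}.
\]

M{\l}otkowski \cite{mlot} found that for $0<r\le p$ the Raney numbers are the
moments of a probability measure $\mu(p,r)$. For rational $p$,
M{\l}otkowski, Penson and \.{Z}yczkowski \cite{mpz} factorized $\mu(p,r)$
into a Mellin convolution of modified beta distributions and computed its density
$W_{p,r}$ on the support $[0,c(p)]$, where
\[
c(p):=p^p(p-1)^{1-p}.
\]
Later it was shown in \cite{mp} and \cite{liupego} that each of the two classical sequences
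is positive definite exactly when $r\le p$, and Forrester and Liu \cite{fl}
gave a parametric formula for $W_{p,r}$ valid for all real $p>1$.

The numbers (\ref{defA}) are moments of Gamma type in the sense of Janson \cite{janson}.
Simon \cite[Section~3.3]{simon} pointed to the problem of extending the results on
Raney and binomial sequences to other quotients of gamma functions; the known cases
are surveyed in \cite{wang}. For $p=2$ the duplication formula reduces (\ref{defA})
to the case settled by Dufresne \cite{dufa,dufb}. In general, Karp and Prilepkina \cite{kp}
proved that a certain inequality between elementary functions is sufficient.
It characterizes logarithmic complete monotonicity, and it is usually hard to verify.

In this paper we solve the problem for the whole family (\ref{defA}).
Denote by $(\alpha,a)$ and $(\beta,b)$ the two pairs
\begin{equation}\label{pairs}
\left(\frac1p,\;u-\frac rp\right),\qquad
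\left(\frac{p-1}{p},\;v-\frac{(p-1)r}{p}\right),
\end{equation}
listed so that $\alpha\le\beta$, and put
\begin{equation}\label{astar}
d_*:=\sqrt{\frac{1-\alpha\beta}{3}},\qquad a_*:=\frac{\beta-d_*}{2}.
\end{equation}
Our main result, Theorem~\ref{main}, says that (\ref{defA}) is positive definite
if and only if $a\ge0$ and $b\ge\gamma(a)$, where
\[
\gamma(0)=\beta,\qquad\gamma(a)=\max\{1/2-a,\,0\}\quad\hbox{for }a\ge a_*.
\]
On the remaining interval $0<a<a_*$, of length less than $1/4$, the function $\gamma$ is analytic.
We have no closed formula for it there, but we prove that $\gamma(a)$ is the only value of $b$
in $(1/2-a,\beta-a)$ for which an explicit power series has a double zero.
This arc cannot be reached by beta factorizations or by the criterion of \cite{kp}.
The measure itself is given in Theorem~\ref{density}.

The Raney and the binomial sequences lie on the lines $a+b=2$ and $a+b=1$.
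The half-plane $a+b\ge1$ can be handled by multiplying binomial sequences by moments of beta
distributions, so the new phenomena occur in the strip $1/2\le a+b<1$.

In the last section we return to the measures $\mu(p,r)$. M{\l}otkowski, Sakuma and Ueda
\cite[Conjecture~4.10]{msu} conjectured that for every $p>1$ there is $r_0(p)\in(p-1,p)$ such that
$\mu(p,r)$ is unimodal if and only if $r\le r_0(p)$ or $r=p$.
We prove this and describe the shape of $W_{p,r}$ in all cases.

\section{Preliminaries}

A smooth function $F$ on $(0,\infty)$ is \textit{completely monotone} if $(-1)^nF^{(n)}\ge0$
for all $n\ge0$. By Bernstein's theorem this means that $F(s)=\int_{(0,1]}x^s\,d\nu(x)$
for a positive measure $\nu$. Such functions form a class closed under products and pointwise limits.
If $F>0$ and $-(\log F)'$ is completely monotone then so is $F^\tau$ for every $\tau>0$.
For these facts see \cite{ssv}.

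We fix $0<\alpha\le1/2$ and put $\beta=1-\alpha$, $\omega=\alpha^\alpha\beta^\beta$.
The numbers (\ref{astar}) satisfy
\begin{equation}\label{dbounds}
\alpha\le1/2\le d_*\le\beta,\qquad 0\le a_*<1/4,
\end{equation}
and $a_*=0$ only for $\alpha=1/2$. For real $a,b$ define
\begin{align}
M(s)=M_{a,b}(s)&:=\frac{\omega^s\,\Gamma(s)}{\Gamma(\alpha s+a)\Gamma(\beta s+b)},\\
f(s)=f_{a,b}(s)&:=\frac{\Gamma(\alpha s+1-a)\Gamma(\beta s+1-b)}{\omega^s\,\Gamma(s+1)},\\
h(x)=h_{a,b}(x)&:=\sum_{n=0}^{\infty}\frac{(-x/\omega)^n}{n!\,\Gamma(a-\alpha n)\Gamma(b-\beta n)}.\label{defh}
\end{align}
If the parameters come from (\ref{pairs}) then $\omega^{-p}=c(p)$ and
\begin{equation}\label{AM}
A_m(p;r,u,v)=c(p)^m\,\frac{M(mp+r)}{M(r)}.
\end{equation}
Stirling's formula gives, as $|s|\to\infty$ with $\operatorname{Re}s\ge0$, locally uniformly in $a,b$,
\begin{equation}\label{stirling}
M(s)\sim C s^{1/2-a-b},\qquad f(s)\sim2\pi Cs^{1/2-a-b},\qquad
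C:=\frac{\alpha^{1/2-a}\beta^{1/2-b}}{\sqrt{2\pi}}.
\end{equation}
By the reflection formula, the coefficient $h_n$ of $x^n$ in (\ref{defh}) is
\begin{equation}\label{hn}
h_n=\pi^{-2}f(n)T_n,\qquad T_n:=\sin\pi(a-\alpha n)\,\sin\pi(b+\alpha n),
\end{equation}
whenever $f(n)$ is finite. Estimate (\ref{stirling}) holds for complex $a,b$ too, so $h_{a,b}(x)$
is analytic in $(a,b,x)$ for $|x|<1$.

The next lemma is an instance of the Mellin transform formula for Fox's $H$-function, cf. \cite{kp}.

\begin{lemma}\label{mellin}
If $a+b>1/2$ then for $s>0$
\[
M(s)=\int_0^1x^{s-1}h(x)\,dx,
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
The residue of $M$ at $-n$ equals $h_n$. On the circles $|\zeta|=N+1/2$, $N\in\mathbb{N}$, we have
$M(\zeta)=O(N^{1/2-a-b})$. For $\operatorname{Re}\zeta\ge0$ this is (\ref{stirling}).
For $\operatorname{Re}\zeta\le0$ it follows from (\ref{stirling}) and
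\[
M(\zeta)=\frac{\sin\pi(\alpha\zeta+a)\,\sin\pi(\beta\zeta+b)}{\pi\sin\pi\zeta}\,f(-\zeta),
\]
because the first factor is bounded on these circles.
Integrating $M(\zeta)/(\zeta-s)$ over them we get $M(s)=\sum_n h_n/(s+n)$.
Since $h_n=O(n^{1/2-a-b})$, the series converges absolutely and Fubini's theorem applies.
\end{proof}

Let $\mathcal{P}$ be the set of those $(a,b)\in\mathbb{R}^2$ for which $M_{a,b}$
is completely monotone on $(0,\infty)$. This set is closed. By Lemma~\ref{mellin} and
uniqueness of the Mellin transform, a point with $a+b>1/2$ belongs to $\mathcal{P}$
if and only if $h_{a,b}\ge0$ on $(0,1)$.

For $\varepsilon>0$ and $\beta s+b>0$ the beta integral gives
\begin{equation}\label{betaM}
M_{a,b+\varepsilon}(s)=M_{a,b}(s)\cdot\frac{1}{\Gamma(\varepsilon)}
\int_0^1y^{\beta s+b-1}(1-y)^{\varepsilon-1}\,dy.
\end{equation}
If $a+b>1/2$ then, comparing Mellin transforms of two continuous functions on $(0,1)$, we obtain
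\begin{equation}\label{betah}
h_{a,b+\varepsilon}(x)=\frac{1}{\Gamma(\varepsilon)}
\int_{x^{1/\beta}}^1h_{a,b}(xy^{-\beta})\,y^{b-1}(1-y)^{\varepsilon-1}\,dy.
\end{equation}
Analogous formulas hold with $a$ increased instead of $b$.

\begin{lemma}\label{reduction}
\textup{(i)} If $(a,b)\in\mathcal{P}$ then $a\ge0$, $b\ge0$, $a+b\ge1/2$,
and $(a',b')\in\mathcal{P}$ for all $a'\ge a$, $b'\ge b$.

\textup{(ii)} The sequence \textup{(\ref{defA})} is positive definite if and only if
the point $(a,b)$ given by \textup{(\ref{pairs})} belongs to $\mathcal{P}$.
\end{lemma}

\begin{proof}
A nonzero completely monotone function has no zeros and is bounded at infinity.
If $a<0$ then $M(-a/\alpha)=0$, and similarly for $b$. Now (i) follows from
(\ref{stirling}) and (\ref{betaM}).

If $(a,b)\in\mathcal{P}$ then (\ref{AM}) is a moment sequence by Bernstein's theorem.
Conversely, let $M(mp+r)$ be the moments of a positive measure on $\mathbb{R}$.
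They grow at most polynomially, so the measure is concentrated on $[-1,1]$.
Hence they are bounded and $a+b\ge1/2$.
Let $\varepsilon>0$. As $\beta r+b>0$, formula (\ref{betaM}) shows that
$M_{a,b+\varepsilon}(mp+r)$ are also the moments of a positive measure on $[-1,1]$.
By Lemma~\ref{mellin} they are the moments of the image of $x^{r-1}h_{a,b+\varepsilon}(x)\,dx$
under $x\mapsto x^p$. A finite signed measure on $[-1,1]$ is determined by its moments,
so $h_{a,b+\varepsilon}\ge0$. Thus $(a,b+\varepsilon)\in\mathcal{P}$, and we let $\varepsilon\to0$.
\end{proof}

\section{Applying logarithmic derivatives}

In this section we find the straight parts of the boundary of $\mathcal{P}$.
As in \cite{kp}, consider
\[
k_{a,b}(t):=\frac{1}{1-e^{-t}}-\frac{e^{-at/\alpha}}{1-e^{-t/\alpha}}-\frac{e^{-bt/\beta}}{1-e^{-t/\beta}}.
\]
This function is analytic on $\mathbb{R}$, with $k_{a,b}(0)=a+b-1/2$.
It increases with $a$ and with $b$ for every real $t$, and it is concave in $(a,b)$ for $t>0$.
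For $s>0$ we have
\begin{align}
-(\log M)'(s)&=\int_0^\infty e^{-st}k_{a,b}(t)\,dt\qquad\hbox{if }a,b\ge0,\label{logM}\\
-(\log f)'(s)&=\int_0^\infty e^{-st}k_{a,b}(-t)\,dt\qquad\hbox{if }a,b<1.\label{logf}
\end{align}
Indeed, all four sides vanish at infinity, and their derivatives agree because
$(\log\Gamma)''(z)=\int_0^\infty te^{-zt}(1-e^{-t})^{-1}dt$.

On the line $a+b=1/2$ we substitute $d=\beta-2a$ and $t=2\alpha\beta y$. Then
\begin{equation}\label{defR}
2e^{-\alpha\beta y}\,k_{a,1/2-a}(t)=R_d(y):=
\frac{1}{\sinh\alpha\beta y}-\frac{e^{d\beta y}}{\sinh\beta y}-\frac{e^{-d\alpha y}}{\sinh\alpha y},
\end{equation}
and expansion at $y=0$ gives
\begin{equation}\label{Rexp}
R_d(y)=\tfrac12\left(d_*^2-d^2\right)y+O(y^2).
\end{equation}
The value $a=a_*$ corresponds to $d=d_*$.
The proof of the following inequality uses the sign change method of Karlin and Novikoff \cite{kn}.

\begin{lemma}\label{cut}
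We have $k_{a_*,1/2-a_*}(t)\ge0$ for all real $t$.
\end{lemma}

\begin{proof}
Let $d=d_*$. For $0<\xi\le\zeta$ the trapezoid
$\Lambda_{\xi,\zeta}(z)=\min\{2\xi,(\xi+\zeta-|z|)_+\}$ is the convolution of the
indicators of $[-\xi,\xi]$ and $[-\zeta,\zeta]$, so
$\int e^{yz}\Lambda_{\xi,\zeta}(z)\,dz=4y^{-2}\sinh\xi y\,\sinh\zeta y$. Put
\[
\Lambda_0(z)=\Lambda_{\alpha,\beta}(z),\quad
\Lambda_1(z)=\Lambda_{\alpha\beta,\alpha}(z-d\beta),\quad
\Lambda_2(z)=\Lambda_{\alpha\beta,\beta}(z+d\alpha)
\]
and $\Delta=\Lambda_0-\Lambda_1-\Lambda_2$. Then
\begin{equation}\label{RDelta}
R_d(y)\,\sinh\alpha y\,\sinh\beta y\,\sinh\alpha\beta y=\frac{y^2}{4}\int_{\mathbb{R}}e^{yz}\Delta(z)\,dz.
\end{equation}
By (\ref{Rexp}) the integral is $O(y^3)$. Hence $\Delta$ is orthogonal to all polynomials
of degree at most $2$.

Next we examine the sign of $\Delta$. In view of (\ref{dbounds}),
$\Lambda_0(z)=\min\{2\alpha,(1-|z|)_+\}$ and
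\[
\Lambda_2(z)=\begin{cases}
\min\{2\alpha\beta,\,(1+z+\alpha(d-\alpha))_+\}&\hbox{if }z\le0,\\
\min\{2\alpha\beta,\,(1-z-\alpha(d+\alpha))_+\}&\hbox{if }z\ge0.
\end{cases}
\]
Let $E=\Lambda_0-\Lambda_2$ and $z_1=2\alpha\beta-1<0$. From these formulas we see that
$|E'|\le1$, that $E\le0$ on $(-\infty,z_1]$, and that on $[z_1,\infty)$
\[
0\le E\le\max\{2\alpha^2,\alpha(d+\alpha)\}\le\alpha\le2\alpha\beta.
\]
So $\Delta=E-\Lambda_1\le0$ on $(-\infty,z_1]$. The trapezoid $\Lambda_1$ has height $2\alpha\beta$,
slopes $\pm1$ and center $d\beta>z_1$. Therefore on $[z_1,\infty)$ the function $\Delta$ is
nonnegative outside the support of $\Lambda_1$, nonincreasing where $\Lambda_1$ rises,
nonpositive on its top and nondecreasing where it falls. Consequently there are
$z_3\ge z_2\ge z_1$ such that
\[
(z-z_1)(z-z_2)(z-z_3)\Delta(z)\ge0\qquad\hbox{for all }z.
\]
Let $P$ be the polynomial of degree at most $2$ which interpolates $e^{yz}$ at $z_1,z_2,z_3$,
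counted with multiplicities. Then $e^{yz}-P(z)$ is a positive multiple of
$y^3(z-z_1)(z-z_2)(z-z_3)$, so
\[
y\int e^{yz}\Delta(z)\,dz=y\int\big(e^{yz}-P(z)\big)\Delta(z)\,dz\ge0.
\]
By (\ref{RDelta}) this means that $R_d(y)\ge0$ for all $y\ne0$.
\end{proof}

Denote by $\Pi$ the set of points which are coordinatewise greater than or equal to
some point of the broken line with consecutive vertices
\[
(0,\beta),\qquad(a_*,1/2-a_*),\qquad(1/2,0).
\]

\begin{proposition}\label{sufficient}
If $(a,b)\in\Pi$ then $k_{a,b}\ge0$ on $(0,\infty)$ and $M_{a,b}^\tau$ is completely monotone
for every $\tau>0$. In particular $\Pi\subseteq\mathcal{P}$.
\end{proposition}

\begin{proof}
By (\ref{logM}) it suffices to prove the first claim, and by concavity and monotonicity
it suffices to do so at the three vertices. The middle one is covered by Lemma~\ref{cut}.
With $t=2\alpha\beta y>0$ we have
\[
2k_{1/2,0}(t)=\frac{\sinh\alpha^2y}{\sinh\alpha\beta y\,\sinh\alpha y}-\frac{1}{\sinh\beta y}.
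\]
The function $x\mapsto\log\sinh e^x$ is convex, $\alpha^2\le\alpha\beta\le\alpha\le\beta$
and $\alpha^2\cdot\beta=\alpha\beta\cdot\alpha$. Hence
$\sinh\alpha^2y\,\sinh\beta y\ge\sinh\alpha\beta y\,\sinh\alpha y$ and $k_{1/2,0}(t)\ge0$.
Finally,
\[
k_{0,\beta}(t)=e^{-t}k_{\beta,0}(t)\ge e^{-t}k_{1/2,0}(t)\ge0.\qedhere
\]
\end{proof}

The first two vertices are optimal in the following sense.

\begin{proposition}\label{necessary}
If $(a,1/2-a)\in\mathcal{P}$ then $a\ge a_*$. If $(0,b)\in\mathcal{P}$ then $b\ge\beta$.
\end{proposition}

\begin{proof}
If $0\le a<a_*$ then $d>d_*$, so by (\ref{Rexp}) we have $k_{a,1/2-a}(t)\sim-ct$ as $t\to0$,
with $c>0$. Then (\ref{logM}) gives $(\log M)'(s)\sim c/s^2$ as $s\to\infty$.
Thus $M$ is eventually increasing and cannot be completely monotone.

For the second claim, by Lemma~\ref{reduction}(i) we only need to exclude $1/2<b<\beta$.
For $a=0$ and such $b$ we have $h_0=0$ and
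$h_1=-1/\big(\omega\Gamma(-\alpha)\Gamma(b-\beta)\big)<0$, so $h$ is negative near $0$.
\end{proof}

Lemma~\ref{cut} for negative $t$ has a consequence which will be used in the next section.

\begin{lemma}\label{fmoments}
If $0\le a\le a_*$ and $1/2-a\le b<1$ then there is a positive measure $\nu$ on $[0,1]$
such that $f(n)=\int y^n\,d\nu(y)$ for $n=0,1,2,\ldots$.
\end{lemma}

\begin{proof}
For $y<0$ and $d>0$ we have
\[
\frac{\partial R_d(y)}{\partial d}=\frac{\alpha y}{\sinh\alpha y}\,e^{-d\alpha y}
-\frac{\beta y}{\sinh\beta y}\,e^{d\beta y}>0,
\]
since $\alpha\le\beta$. As $\beta-2a\ge d_*$, Lemma~\ref{cut} yields
$k_{a,b}(t)\ge k_{a,1/2-a}(t)\ge0$ for $t<0$.
By (\ref{logf}) the function $f$ is completely monotone, and it is continuous at $0$.
\end{proof}

\section{Applying Rolle's theorem}

It remains to study $\mathcal{P}$ inside the open set
\[
\mathcal{T}:=\{(a,b):\ 0<a<a_*,\ \ 1/2<a+b<\beta\},
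\]
which is empty for $\alpha=1/2$. We are going to show that for these parameters $h$ has at most two zeros.
By (\ref{hn}) and Lemma~\ref{fmoments}, $h$ is a mixture of dilations of one rational function,
so we begin with a differential inequality for rational functions.

\begin{lemma}\label{kernel}
Let $0<\eta\le\theta<2L<\pi$ and assume that $\theta+\eta\ge2L$ or $\theta\le2\pi/3$. Put
\[
G(x):=\frac{\cos L}{(1-x)^2}-\operatorname{Re}\frac{e^{i(\eta-L)}}{(1-xe^{i\theta})^2}.
\]
Then there is $\lambda\ge0$ such that $xG'(x)>\lambda G(x)$ for all $x\in(0,1)$.
\end{lemma}

\begin{proof}
Write $1-xe^{i\theta}=\rho e^{-i\psi}$. As $x$ runs over $(0,1)$, the angle $\psi$
increases from $0$ to $(\pi-\theta)/2$, with positive derivative. Put $\xi=(\pi-\theta)/2-\psi$.
The law of sines gives $x/\sin\psi=\rho/\sin\theta=1/\sin(\theta+\psi)$, whence
\[
\kappa:=\frac{\rho}{1-x}=\frac{\cos(\theta/2)}{\sin\xi}>1,\qquad
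\frac{1-x}{x}=\frac{2\sin(\theta/2)\sin\xi}{\sin\psi}.
\]
In these terms
\begin{align}
\rho^2G(x)&=\kappa^2\cos L-\cos(2\psi+\eta-L),\label{G0}\\
\tfrac12\rho^3G'(x)&=\kappa^3\cos L-\cos(3\psi+\theta+\eta-L).\label{G1}
\end{align}
If $\theta+\eta\ge2L$ then the last angle in (\ref{G1}) lies in $[L,3\pi/2]$,
so its cosine is at most $\cos L$. Hence $G'>0$ and we take $\lambda=0$.

From now on let $\theta+\eta<2L$ and $\theta\le2\pi/3$. Then $\eta<L$, so that
$\Phi:=\cos(L-\eta)-\cos L>0$. We factorize
\[
G=UY,\qquad U(x):=\frac{x}{(1-x)\rho^2},
\]
and show that both $Y$ and $J:=xU'/U$ are increasing.

We have $Y=2\sin(\theta/2)Z$, where $Z=\rho^2G\sin\xi/\sin\psi$. Using (\ref{G0}) and
$\kappa^2-1=\sin\psi\,\sin(\psi+\theta)/\sin^2\xi$ we get
\begin{equation}\label{Z}
Z=-\Phi\,\frac{\sin\xi}{\sin\psi}+\cos L\,\frac{\sin(\psi+\theta)}{\sin\xi}
+2\sin\xi\,\sin(\psi+\eta-L).
\end{equation}
Put $\Omega=2\xi+\theta+L-\eta$. Differentiating, and then using $\sin\psi<\cos(\theta/2)$, we obtain
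\begin{align*}
\cos\frac\theta2\cdot\frac{dZ}{d\psi}
&=\Phi\,\frac{\cos^2(\theta/2)}{\sin^2\psi}+\kappa^2\cos L-\cos(2\xi+L-\eta)-\cos\Omega\\
&>\big[\cos(L-\eta)-\cos(2\xi+L-\eta)\big]+\big[(\kappa^2-1)\cos L-\cos\Omega\big].
\end{align*}
The first bracket equals $2\sin\xi\,\sin(\xi+L-\eta)>0$. The second one is positive
if $\cos\Omega\le0$. Suppose that $\cos\Omega>0$. Since $2\xi+L\le\Omega<3\pi/2$,
we then have $\Omega<\pi/2$. It follows that $\cos\Omega<\cos L$ and
$2\xi<\pi/2-L<\pi/2-\theta/2$. The latter gives $\kappa>\sin2\xi/\sin\xi=2\cos\xi>\sqrt2$,
so the second bracket is positive again. Thus $Y'>0$.
By (\ref{Z}), $Y$ goes from $-\infty$ to $+\infty$, so it has a unique zero $x_0\in(0,1)$.

With $X=(x+x^{-1})/2$ we compute
\begin{align*}
xJ'(x)&=\frac{x}{(1-x)^2}+2\operatorname{Re}\frac{xe^{i\theta}}{(1-xe^{i\theta})^2}
=\frac{1}{2(X-1)}+\frac{X\cos\theta-1}{(X-\cos\theta)^2}\\
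&=\frac{(1+2\cos\theta)(X-1)^2+(1-\cos\theta)^2}{2(X-1)(X-\cos\theta)^2},
\end{align*}
which is positive because $\theta\le2\pi/3$. Take $\lambda=J(x_0)>J(0^+)=1$.
Then $(J-\lambda)Y\ge0$, and therefore
\[
xG'-\lambda G=U(J-\lambda)Y+xUY'>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{twozeros}
For $(a,b)\in\mathcal{T}$ the function $h_{a,b}$ has at most two zeros in $(0,1)$,
counted with multiplicities. Moreover, $h_{a,b}(0)>0$, and $h_{a,b}(x)\to+\infty$ as $x\to1^-$,
locally uniformly in $(a,b)\in\mathcal{T}$.
\end{proposition}

\begin{proof}
Put
\[
\theta=2\pi\alpha,\quad L=\pi(1-a-b),\quad N=\lfloor a/\alpha\rfloor,\quad
\eta=2\pi\big((N+1)\alpha-a\big).
\]
Then $0<\eta\le\theta<2L<\pi$. If $\theta>2\pi/3$ then $a<a_*\le\beta/2-1/4<1/12$,
so $N=0$ and $\theta+\eta=2\pi(2\alpha-a)>\pi>2L$.
Hence Lemma~\ref{kernel} applies; let $G$ and $\lambda$ be as there.

By (\ref{hn}) we have $T_n\ge0$ for $0\le n\le N$, and
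\begin{equation}\label{Tcos}
2T_n=\cos L-\cos\big(\eta-L+(n-N-1)\theta\big)
\end{equation}
for all $n$. Consequently
\[
K(x):=\sum_{n=0}^\infty2T_nx^n=\sum_{n<N}2T_nx^n+x^NK_0(x),\qquad\hbox{where }K_0'=G.
\]
Let $\vartheta=x\,d/dx$ and $\mathcal{L}=(\vartheta-N)(\vartheta-N-1-\lambda)$.
For $n<N$ the function $\mathcal{L}x^n$ is a positive multiple of $x^n$, while
\[
\mathcal{L}\big(x^NK_0\big)=x^{N+1}\big(xG'-\lambda G\big)>0.
\]
So $\mathcal{L}K>0$ on $(0,1)$. By (\ref{hn}) and Lemma~\ref{fmoments},
\[
2\pi^2h(x)=\int_{[0,1]}K(xy)\,d\nu(y),
\]
and $\nu$ is not concentrated at $0$. Since $\mathcal{L}$ commutes with dilations,
$\mathcal{L}h>0$ on $(0,1)$. Each factor of $\mathcal{L}$ has the form
$\vartheta-c=x^{c+1}\frac{d}{dx}x^{-c}$, so by Rolle's theorem $h$ has at most two zeros.

Next, $h(0)=1/(\Gamma(a)\Gamma(b))>0$. Finally, (\ref{Tcos}) and the inequality
$|1-xe^{i\theta}|\ge\sin(\theta/2)$, $x\ge0$, give
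\[
2\pi^2h(x)\ge\cos L\sum_{n=0}^\infty f(n)x^n-\frac{f(0)}{\sin(\theta/2)}.
\]
Here $\cos L>0$ and $f(n)>0$, and $a+b<1$, so the last claim follows from (\ref{stirling}).
\end{proof}

\section{The range of positive definiteness}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $p>1$ and $r,u,v>0$ be real numbers and let $\alpha,\beta,a,b,a_*$ be given by
\textup{(\ref{pairs})} and \textup{(\ref{astar})}. The sequence $A_m(p;r,u,v)$ is positive definite
if and only if
\[
a\ge0\qquad\hbox{and}\qquad b\ge\gamma(a),
\]
where $\gamma$ is the continuous function on $[0,\infty)$, depending only on $p$, described as follows:
\begin{enumerate}
\item $\gamma(a)=\max\{1/2-a,\,0\}$ for $a\ge a_*$;
\item $\gamma(0)=\beta$;
\item for $0<a<a_*$, $\gamma(a)$ is the only $b\in(1/2-a,\beta-a)$ for which the series
\textup{(\ref{defh})} has a multiple zero in $(0,1)$.
\end{enumerate}
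On $(0,a_*)$ the function $\gamma$ is real analytic and $\gamma'<0$.
\end{theorem}

\begin{proof}
For $a\ge0$ put $\gamma(a)=\min\{b:(a,b)\in\mathcal{P}\}$. The minimum exists because $\mathcal{P}$ is closed,
contains $\Pi$ and lies in the half-plane $b\ge0$.
By Lemma~\ref{reduction}, positive definiteness is equivalent to $a\ge0$, $b\ge\gamma(a)$.
Statements (1) and (2) follow from Lemma~\ref{reduction}(i) and
Propositions~\ref{sufficient} and~\ref{necessary}. For $0<a<a_*$ the same propositions give
\begin{equation}\label{chord}
\frac12-a<\gamma(a)\le\beta-a-\Big(\beta-\frac12\Big)\frac{a}{a_*},
\end{equation}
where the right side describes the first segment of the broken line.
In particular $(a,\gamma(a))\in\mathcal{T}$.

Fix such $a$. The function $h_{a,\gamma(a)}$ is nonnegative on $(0,1)$. If it had no zero there then,
by continuity and the boundary behavior in Proposition~\ref{twozeros}, $h_{a,b}$ would be positive
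for all $b$ close to $\gamma(a)$, contrary to minimality. So it has a zero $x_0$.
By nonnegativity and Proposition~\ref{twozeros}, this zero is unique and exactly double.
For $b>\gamma(a)$ formula (\ref{betah}) shows that $h_{a,b}>0$ on $(0,1)$.
For $1/2-a<b<\gamma(a)$ the function $h_{a,b}$ is negative somewhere and positive near both ends.
It therefore has two distinct zeros, which must be simple, and no others. This proves (3).

Take $b=\gamma(a)$ and $x=x_0$ in (\ref{betah}), divide by $\varepsilon$ and let $\varepsilon\to0$.
Since $(1-y)^{\varepsilon-1}\ge1$ and $\varepsilon\Gamma(\varepsilon)\to1$, we get $\partial_bh>0$
at the point $(a,\gamma(a),x_0)$. In the same way $\partial_ah>0$ there.
The Jacobian of $(h,\partial_xh)$ with respect to $(b,x)$ at this point is
$\partial_bh\cdot\partial_x^2h\ne0$. By the implicit function theorem the system $h=\partial_xh=0$
defines $b$ locally as an analytic function of $a$, and by (3) this function is $\gamma$.
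Moreover $\gamma'=-\partial_ah/\partial_bh<0$.

Continuity of $\gamma$ at $a_*$ follows from (\ref{chord}). Finally, $\gamma(0^+)\le\beta$ by (\ref{chord}),
and $(0,\gamma(0^+))\in\mathcal{P}$ because $\mathcal{P}$ is closed, so $\gamma(0^+)=\beta$.
\end{proof}

\begin{theorem}\label{density}
Assume that $A_m(p;r,u,v)$ is positive definite, and for $0<x<c(p)$ put
\begin{equation}\label{W}
W(x)=\frac{\Gamma(u)\Gamma(v)}{p\,\Gamma(r)}\sum_{n=0}^\infty
\frac{(-1)^n\,x^{(r+n)/p-1}}
{n!\,\Gamma\left(u-\frac{r+n}{p}\right)\Gamma\left(v-\frac{(p-1)(r+n)}{p}\right)}.
\end{equation}
If $u+v-r>1/2$ then the unique probability measure with these moments is $W(x)\,dx$,
and its support is $[0,c(p)]$. If $u+v-r=1/2$ then the measure is
\[
W(x)\,dx+\frac{\Gamma(u)\Gamma(v)\,p^{u+v-1}}{\sqrt{2\pi}\,\Gamma(r)\,(p-1)^{v-1/2}}\,\delta_{c(p)}.
\]
If $(a,b)\in\Pi$ then $A_m(p;r,u,v)^\tau$ is positive definite for every $\tau>0$.
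\end{theorem}

\begin{proof}
Note that $a+b=u+v-r$. If $a+b>1/2$ then by (\ref{AM}) and Lemma~\ref{mellin} the measure is the image of
$y^{r-1}h(y)\,dy/M(r)$ under $y\mapsto c(p)y^p$, which is $W(x)\,dx$.
The support is the whole interval because $h$ is analytic and not identically zero.

If $a+b=1/2$, replace $v$ by $v+\varepsilon$ and let $\varepsilon\to0^+$.
The moments converge, so the measures converge weakly, and the functions $x^{1-r/p}W(x)$
converge locally uniformly on $[0,c(p))$. Hence the limit measure is $W(x)\,dx$ on $[0,c(p))$.
Its mass at $c(p)$ equals $\lim_m A_m(p;r,u,v)/c(p)^m=C/M(r)$, with $C$ from (\ref{stirling}),
and this is the stated number. The last claim follows from Proposition~\ref{sufficient}.
\end{proof}

For $p=k/l$ with integers $k,l$, grouping the terms of (\ref{W}) according to $n$ modulo $k$ gives a sum of $k$
hypergeometric series, as found in \cite{mpz} for the Raney numbers.

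\textbf{Remark.} For $(a,b)\in\mathcal{T}$, formula (\ref{logM}) and Lemma~\ref{mellin} lead to
the integral equation of Karp and Prilepkina \cite{kp}:
\[
\log(1/x)\,h(x)=\int_x^1h(x/y)\,k_{a,b}\big(\log(1/y)\big)\,\frac{dy}{y}.
\]
If $k_{a,b}\ge0$ on $(0,\infty)$ then $h\ge0$ and the equation forces $h>0$ on $(0,1)$.
On the arc $b=\gamma(a)$, $0<a<a_*$, the function $h$ has a zero, so $k_{a,b}$ takes negative values.
Thus the second inequality in (\ref{chord}) is strict. Moreover, the measures on the arc are not infinitely divisible
with respect to the Mellin convolution. In particular they are not Mellin convolutions of modified beta distributions,
even for rational~$p$.

\section{Some particular cases}

First we determine how far the criterion $r\le p$, known for the Raney and the binomial sequences,
extends without change.

\begin{corollary}
If $u+v-r\ge\max\{1/p,\,1-1/p\}$ then $A_m(p;r,u,v)$ is positive definite if and only if
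\[
r\le pu\qquad\hbox{and}\qquad(p-1)r\le pv.
\]
For no $p>1$ can the bound on $u+v-r$ be lowered.
\end{corollary}

\begin{proof}
The assumption reads $a+b\ge\beta$ and the two conditions read $a,b\ge0$.
All such points belong to $\Pi$. On the other hand, $(0,b)\notin\mathcal{P}$ for $0\le b<\beta$.
\end{proof}

Taking $u=1$ and $v=r+1$ or $v=r$ we recover the results of \cite{mlot,mpz,mp,liupego} for $p>1$, $r>0$.
On the critical line $u+v-r=1/2$ the answer is also explicit, but it involves a square root.

\begin{corollary}
For $p\ge2$ and $0<u<1$ the sequence
\[
\frac{(1/2)_{mp}}{(u)_m\,(1-u)_{m(p-1)}}
\]
is positive definite if and only if
\[
\frac12-\frac{\sqrt{p^2-p+1}}{2\sqrt3\,p}\le u\le\frac{p+1}{2p}.
\]
\end{corollary}

\begin{proof}
Here $\alpha=1/p$, $a=u-1/(2p)$ and $a+b=1/2$. By Theorem~\ref{main} the condition is $a_*\le a\le1/2$.
\end{proof}

\textbf{Example.} The sequence $A_m(p;p/2,1,(p-1)/2)$ is positive definite if and only if $p\ge2$,
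because $(a,b)=(1/2,0)$ for $p>2$ and $(a,b)=(0,1/2)$ for $p<2$, while for $p=2$ both points are admissible.
For $p=3$, after multiplying by $64^m$, we get the integers
\[
\frac{(6m+1)!}{m!\,(2m)!\,(3m)!}=1,\ 420,\ 180180,\ldots.
\]
They are the moments of a probability measure on $[0,432]$ with an atom of mass $3/\pi$ at $432$.

\section{Unimodality of the Raney distributions}

Let $p>1$, $0<r\le p$ and $q=p-1$. Forrester and Liu \cite[Proposition~2.1]{fl} proved that
\[
x(\varphi)=\frac{(\sin p\varphi)^p}{\sin\varphi\,(\sin q\varphi)^{q}}
\]
is a decreasing bijection of $(0,\pi/p)$ onto $(0,c(p))$, and that
\begin{equation}\label{FL}
W_{p,r}\big(x(\varphi)\big)=\frac{(\sin q\varphi)^{p-r-1}\sin\varphi\,\sin r\varphi}{\pi(\sin p\varphi)^{p-r}}.
\end{equation}
Unimodality of $\mu(p,p)$ and $\mu(p,p-1)$ was established in \cite{msu}, where the value
$r_0(2)=1.6756\ldots$ was also found numerically. The general case is as follows.

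\begin{theorem}
There is a real analytic function $r_0$ on $(1,\infty)$, with $p-1<r_0(p)<p$, such that:
\begin{enumerate}
\item if $0<r\le r_0(p)$ then $W_{p,r}$ is strictly decreasing on $(0,c(p))$;
\item if $r_0(p)<r<p$ then there are $0<x_1<x_2<c(p)$ such that $W_{p,r}$ strictly decreases on $(0,x_1]$,
strictly increases on $[x_1,x_2]$ and strictly decreases on $[x_2,c(p))$;
\item $W_{p,p}$ first increases and then decreases.
\end{enumerate}
In particular, $\mu(p,r)$ is unimodal if and only if $r\le r_0(p)$ or $r=p$.
\end{theorem}

\begin{proof}
Put $\delta=p-r$ and recall that $g(z):=z\cot z=1-\sum_{n\ge1}g_nz^{2n}$ for $|z|<\pi$, with all $g_n>0$.
By (\ref{FL}), for $0<\varphi<\pi/p$,
\begin{align*}
F(\varphi,r):=\varphi\,\frac{\partial}{\partial\varphi}\log W_{p,r}\big(x(\varphi)\big)
&=g(\varphi)+g(r\varphi)+(\delta-1)g(q\varphi)-\delta g(p\varphi)\\
&=1+\sum_{n=1}^\infty g_ne_n\varphi^{2n},
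\end{align*}
where
\[
e_n=\delta p^{2n}+(1-\delta)q^{2n}-r^{2n}-1.
\]
The density decreases where $F>0$ and increases where $F<0$.

If $r\le q$ then $\delta\ge1$ and $e_n\ge p^{2n}-q^{2n}-1>0$, so $F>1$.
If $r=p$ then all $e_n$ are negative, so $F$ decreases from $1$ to $-\infty$, which gives (3).

Each $e_n$ is a strictly concave function of $r$, and hence so is $F(\varphi,r)$.
Therefore the set of those $r\in[q,p]$ for which $F(\cdot,r)\ge0$ is a closed interval $[q,r_0]$, with $r_0<p$,
and $F(\cdot,r)>0$ for $q\le r<r_0$. We have $F(0,r)=1$, and $F(\varphi,r)\to+\infty$ as $\varphi\to\pi/p$,
locally uniformly in $r\in(0,p)$. So the set of $r\in(0,p)$ with $F(\cdot,r)>0$ is open.
It follows that $r_0>q$ and that $F(\cdot,r_0)$ has a zero $\varphi_0$, necessarily multiple.
Since the zeros of $F(\cdot,r_0)$ are isolated, (1) is proved.

Now let $q<r<p$, so that $0<\delta<1$. Then
\[
\frac{e_n}{2n}=\int_0^pt^{2n-1}w(t)\,dt,\qquad
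w:=\delta\mathbf{1}_{(r,p)}-(1-\delta)\mathbf{1}_{(q,r)}-\mathbf{1}_{(0,1)}.
\]
With $t_0=\max\{r,1\}$ we have $w\le0$ on $(0,t_0)$ and $w\ge0$ on $(t_0,p)$.
Hence $e_n/(2nt_0^{2n})$ increases with $n$, and the sequence $1,e_1,e_2,\ldots$ has at most two changes of sign.
By Descartes' rule of signs for power series \cite[Part Five, Chapter~1]{ps}, $F(\cdot,r)$ has at most two zeros
in $(0,\pi/p)$, counted with multiplicities. For $r_0<r<p$ it takes a negative value and is positive near both ends.
So it has exactly two zeros, both simple, and (2) follows.

We have also shown that $r_0$ is the only $r\in(q,p)$ for which $F(\cdot,r)$ has a multiple zero.
At $(\varphi_0,r_0)$ we have $\partial_\varphi^2F\ne0$ by the bound on the number of zeros, and
$\partial_rF<0$ by concavity, since $F(\varphi_0,q)>0$. The implicit function theorem,
applied to $F=\partial_\varphi F=0$, shows that $r_0$ depends analytically on~$p$.
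\end{proof}

\end{document}
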